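\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hd}{\mathbb{H}^2}
\newcommand{\sd}{\mathbb{S}^2}
\newcommand{\te}{\theta}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\rme}{\operatorname{Re}}

\title{Associate minimal graphs in $\M\times\R$ and parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A minimal surface of $\R^3$ may acquire self-intersections when it is bent
through its associate family. R.~Krust found a condition which prevents this:
if the surface is a graph over a convex domain, then all its associates are
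graphs, see \cite{Kar,DHKW}. The proof takes a few lines. One lifts a segment
of the domain to the surface, and observes that the corresponding curve of the
associate surface advances steadily in one fixed horizontal direction. Can one
argue in the same way over a curved base, where there are no fixed directions?

We show that one can. Let $\M$ be a complete Riemannian surface, with metric
$\sigma^2|dz|^2$ in a conformal chart, and let $\Om\subset\C$ be a simply
connected domain with coordinate $w=u+iv$. The horizontal component of a
conformal minimal immersion $X=(h,f):\Om\to\M\times\R$ is a harmonic map, with
Hopf differential
$Q(h)=(\sigma\circ h)^2h_w\overline{h_{\bar w}}\,dw^2$. Following Hauswirth,
Sa Earp and Toubiana \cite{HST}, a conformal minimal immersion
$X^\te=(h^\te,f^\te):\Om\to\M\times\R$ is called \emph{$\te$-associate} to $X$
if it induces the same metric as $X$ and $Q(h^\te)=e^{2i\te}Q(h)$. Such
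immersions exist for all $\te$ when $\M$ has constant curvature
\cite{Dan,HST}. In general their existence is a hypothesis.

The main purpose of this paper is a short proof of the generalized Krust
theorem of \cite{HST}: if $\M$ is simply connected with curvature
$K_\M\le0$, every associate of a minimal vertical graph over a convex domain is
a vertical graph, see Theorem~\ref{krust}. Simple connectivity is left implicit
in \cite{HST}, and it cannot be dropped, see Example~\ref{cylinder}. This
theorem is a basic tool for proving embeddedness in conjugate constructions,
see the survey \cite{CMT}.

The proof in \cite{HST} is the only one we know for a curved base. It
introduces Weierstrass-type data, computes the geodesic curvature of projected
curves in terms of them, extracts a simple loop, and estimates its total
curvature so as to contradict the Gauss--Bonnet formula. We need none of these
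steps. We replace the fixed direction of Krust by a parallel vector field
(Proposition~\ref{transport}), and we note that a curve which always makes an
acute angle with a parallel field cannot pass twice through a point
(Lemma~\ref{acute}). All angles $\te$ are covered, and the zeros of $Q(h)$
need no attention. The argument also applies to surfaces without focal points,
whose curvature may change sign, see Remark~\ref{focal}.

The other principal result of \cite{HST} says that, for $\M=\R^2$, $\hd$ or
$\sd$, the metric and the Hopf differential determine a minimal immersion up to
congruence. It is proved there by means of auxiliary surfaces of constant mean
curvature in $\R^{2,1}$ and $\R^3$; see \cite{Dan} for an approach through the
Gauss and Codazzi equations. We give a direct proof in Theorem~\ref{unique}.
It is independent of the proof of Theorem~\ref{krust}.

Several ingredients are borrowed. The idea of following the lift of a geodesic
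is Krust's, and is also the starting point of \cite{HST}. Our use of the normal
to that geodesic is modelled on the flat argument presented by L\'opez
\cite[Section~4]{Lop}, who attributes it to F.~Mart\'{\i}n.
Formula~\eqref{chern} below is the standard expression of the connection of a
Hermitian holomorphic line bundle; in \cite[Section~4]{HST} its role is played
by an equation for the Weierstrass-type data. Recovering a surface from its
metric and its height function, as we do in Section~\ref{S.imm}, is a classical
device of Darboux.

For related results, see Akamine and Fujino \cite{AF}, who treat other
deformations over a flat base, and Castro-Infantes, Manzano and Rodr\'{\i}guez
\cite{CMR}, who show that the Krust property fails for conjugate surfaces of
positive constant mean curvature in $\hd\times\R$.

\section{Preliminaries}

Let $\M$ be oriented. We multiply tangent vectors by complex numbers, letting
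$i$ act as the rotation by $\pi/2$. This commutes with the covariant derivative
$D$. The metric $\langle\,,\rangle$ is the real part of a Hermitian product,
given in a chart by $(A,B)=\sigma^2A\overline B$.

Let $X=(h,f):\Om\to\M\times\R$ be a conformal minimal immersion with induced
metric $\lambda^2|dw|^2$. Minimality means that $f$ and $h$ are harmonic, that
is, $f_w$ is holomorphic and $D_uh_u+D_vh_v=0$. Consider the vector fields
along $h$
\[
a=\tfrac12(h_u-ih_v),\qquad b=\tfrac12(h_u+ih_v),
\]
which are $h_w$ and $h_{\bar w}$ in a chart. Then
\begin{equation}\label{dh}
dh(\xi)=\xi a+\bar\xi b\qquad(\xi\in\C),
\end{equation}
the Jacobian of $h$ is $|a|^2-|b|^2$, and $Q(h)=\phi\,dw^2$ with $\phi=(a,b)$.
Reversing the orientation of $\M$ exchanges $a$ and $b$ and leaves $\phi$
unchanged. Expanding $\lambda^2|\xi|^2=|dh(\xi)|^2+df(\xi)^2$ gives
\[
\lambda^2|\xi|^2=\bigl(|a|^2+|b|^2+2|f_w|^2\bigr)|\xi|^2
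+2\rme\bigl((\phi+f_w^2)\xi^2\bigr)
\]
for all $\xi$. Hence
\begin{equation}\label{data}
f_w^2=-\phi,\qquad |a|\,|b|=|\phi|,\qquad |a|+|b|=\lambda .
\end{equation}

Since $D_uh_v=D_vh_u$, the harmonic map equation reads $D_va=iD_ua$. Where
$a\ne0$, we may therefore write $D_\xi a=\xi\mu a$ for a complex function
$\mu$. The derivative of $\log|a|$ in the direction $\xi$ is then
$\rme(\xi\mu)$, so $\mu=2(\log|a|)_w$. Thus
\begin{equation}\label{chern}
D_\xi a=2\xi\,(\log|a|)_w\,a .
\end{equation}
Note that the coefficient depends only on the function $|a|$.

\section{Minimal immersions in $\M\times\R$}\label{S.imm}

\begin{thm}[\cite{HST}]\label{unique}
Let $\M=\R^2$, $\hd$ or $\sd$. Let $X=(h,f)$ and $X^*=(h^*,f^*)$ be conformal
minimal immersions of $\Om$ into $\M\times\R$ which induce the same metric and
satisfy $Q(h)=Q(h^*)$. Then they differ by an isometry of $\M\times\R$.
\end{thm}

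\begin{proof}
By \eqref{data}, the holomorphic functions $f_w$ and $f^*_w$ have the same
square. So $f^*=\pm f+\text{const}$, and we may assume $f^*=f$. Then $h$ and
$h^*$ pull the metric of $\M$ back to the same form $\lambda^2|dw|^2-df^2$. We
claim that $h^*=\Gamma\circ h$ on some disc, for an isometry $\Gamma$ of $\M$.

If $dh$ has rank two at some point, then near that point $h^*\circ h^{-1}$ is
an isometry between connected open subsets of $\M$. As $\M$ is a simply
connected space form, it extends to an isometry $\Gamma$ of $\M$.

Otherwise $dh$ and $dh^*$ have rank one everywhere, because $X$ and $X^*$ are
immersions. On a small disc we can write $h=\alpha\circ s$ and
$h^*=\alpha^*\circ s^*$, where $\alpha,\alpha^*$ are unit speed curves and
$s,s^*$ are real functions without critical points. The vertical cylinders over
$\alpha$ and $\alpha^*$ are minimal, so these curves are geodesics. Since
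$(ds)^2=(ds^*)^2$, we may reparametrize $\alpha^*$ so that $s^*=s$. We then
choose $\Gamma$ with $\Gamma\circ\alpha=\alpha^*$, and the claim follows.

The harmonic maps $h^*$ and $\Gamma\circ h$ are real analytic, being smooth
solutions of an analytic elliptic system \cite{Mor}. Hence they agree on all of
$\Om$.
\end{proof}

\section{Minimal vertical graphs}

In $\R^3$, associate immersions are related, up to congruence, by
$dX^\te(\xi)=dX(e^{i\te}\xi)$. The horizontal part of this formula survives
over any base.

\begin{prop}\label{transport}
Let $\M$ be orientable, let $X^\te=(h^\te,f^\te)$ be $\te$-associate to
$X=(h,f)$, and suppose that $h$ is a local diffeomorphism. Then there is a
smooth family of linear isometries $U:T_{h(w)}\M\to T_{h^\te(w)}\M$,
$w\in\Om$, which commutes with $D$ and satisfies
\begin{equation}\label{rot}
dh^\te(\xi)=U\,dh(e^{i\te}\xi).
\end{equation}
In particular, $h^\te$ is a local diffeomorphism.
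\end{prop}

\begin{proof}
Let $a^\te,b^\te$ be the fields attached to $h^\te$. By \eqref{data}, the
pairs $|a|,|b|$ and $|a^\te|,|b^\te|$ have the same sum and the same product,
so they coincide up to order. Thus the Jacobian of $h^\te$, like that of $h$,
never vanishes. For each of the two maps separately, we orient $\M$ so that its
Jacobian is positive. Then $|a^\te|=|a|>0$.

Let $U$ be the complex linear isometry defined by $Ua=e^{-i\te}a^\te$. By
\eqref{chern}, the fields $a$ and $e^{-i\te}a^\te$ satisfy the same equation
$D_\xi A=2\xi(\log|a|)_wA$, so $U$ commutes with $D$. Moreover,
\[
(a^\te,b^\te)=e^{2i\te}(a,b)=e^{2i\te}(Ua,Ub)=(a^\te,e^{-i\te}Ub),
\]
whence $b^\te=e^{-i\te}Ub$. Now \eqref{rot} follows from \eqref{dh}.
\end{proof}

\begin{lem}\label{acute}
Let $\M$ be complete and simply connected, with $K_\M\le0$. Let $c$ be a smooth
curve in $\M$, defined on an interval, and let $V$ be a parallel field along
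$c$ with $\langle c',V\rangle>0$ everywhere. Then $c$ is injective.
\end{lem}

\begin{proof}
Fix $p\in\M$. By the Cartan--Hadamard theorem, $\exp_p$ is a diffeomorphism.
So $\rho=\frac12\operatorname{dist}(p,\cdot)^2$ is smooth, and in polar
coordinates around $p$ the metric is $dr^2+G^2d\varphi^2$. Here $G_r>0$, since
$G_r=1$ at $r=0$ and $G_{rr}=-K_\M G\ge0$. Every vector $Y$ orthogonal to
$\nabla\rho$ satisfies
\begin{equation}\label{eigen}
D_Y\nabla\rho=kY\quad\text{with }k>0 .
\end{equation}
Indeed, $k=1$ at $p$; elsewhere $\nabla\rho=r\partial_r$, the vector $Y$ is a
multiple of $\partial_\varphi$, and $k=rG_r/G$.

Put $F(t)=\langle\nabla\rho(c(t)),V(t)\rangle$. As $V$ is parallel and the
Hessian of $\rho$ is symmetric, $F'=\langle c',D_V\nabla\rho\rangle$. At a zero
of $F$ we can apply \eqref{eigen} to $V$, and we find
\[
F'=k\langle c',V\rangle>0 .
\]
A function on an interval whose derivative is positive at each of its zeros has
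at most one zero. But $F(t)=0$ whenever $c(t)=p$. So $c$ passes at most once
through $p$.
\end{proof}

We say that $X=(h,f)$ is a \emph{vertical graph} over $h(\Om)$ if $h$ is a
diffeomorphism onto its image. A domain of $\M$ is \emph{convex} if any two of
its points are joined by a geodesic contained in it.

\begin{thm}[\cite{HST}]\label{krust}
Let $\M$ be complete and simply connected, with $K_\M\le0$. If a conformal
minimal immersion $X:\Om\to\M\times\R$ is a vertical graph over a convex
domain, then every immersion $X^\te$ associate to $X$ is a vertical graph.
\end{thm}

\begin{proof}
By Proposition~\ref{transport}, we only have to show that $h^\te$ is injective.
Join two distinct points of $\Om$ by a regular curve $\ga$ such that
$h\circ\ga$ is a geodesic.

There is a parallel field $E$ along this geodesic with
$\langle dh(e^{i\te}\ga'),E\rangle>0$. If $\sin\te=0$, take
$E=\cos\te\,(h\circ\ga)'$. If $\sin\te\ne0$, the vectors $\ga'$ and
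$e^{i\te}\ga'$ are independent, so $dh(e^{i\te}\ga')$ is everywhere transverse
to the geodesic; take for $E$ the unit normal on the side to which it points.

By Proposition~\ref{transport}, the field $V=UE$ is parallel along
$c=h^\te\circ\ga$, and
\[
\langle c',V\rangle=\langle dh(e^{i\te}\ga'),E\rangle>0 .
\]
By Lemma~\ref{acute}, the endpoints of $c$ are distinct.
\end{proof}

\begin{rem}\label{focal}
The sign of $K_\M$ was used only to know that $\exp_p$ is a diffeomorphism and
that $G_r>0$. Both facts hold on a complete simply connected surface
\emph{without focal points}, that is, one on which $|J|'>0$ for $t>0$ for every
nontrivial Jacobi field $J(t)$ with $J(0)=0$. So Theorem~\ref{krust} is valid
for these surfaces, with the same proof. The absence of focal points allows
curvature of both signs, see \cite{Gul}.
\end{rem}

\section{Examples}

\begin{exa}
For $\M=\hd$, the case most used in applications, Lemma~\ref{acute} reduces to
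one integration, as it does in the plane. In the hyperboloid model
$\hd\subset\R^{2,1}$, a parallel field along $c$ satisfies
$V'=\langle c',V\rangle\,c$. If $c(t_0)=c(t_1)=p$ with $t_0<t_1$, then $V(t_0)$
and $V(t_1)$ are both orthogonal to $p$ for the Lorentz product. Since
$\langle c,p\rangle\le-1$, we get the contradiction
\[
0=\langle V(t_1)-V(t_0),p\rangle
=\int_{t_0}^{t_1}\langle c',V\rangle\,\langle c,p\rangle\,dt<0 .
\]
\end{exa}

\begin{exa}\label{cylinder}
Theorem~\ref{krust} fails, for every $\te$, on the flat cylinder $\M=\C/\Z$.
The map $L(w)=(u+iv/\sqrt2,\ v/\sqrt2)$ is an isometry of $\C$ onto a tilted
plane of $\C\times\R$, and $L^\te(w)=L(e^{i\te}w)$ is $\te$-associate to it.
Let $\ell$ be the line $ie^{-i\te}\R$, so that $L^\te(\ell)$ is not horizontal.
Compose $L$ and $L^\te$ with rotations about the vertical axis, so that
$L(\ell)$ lies over the imaginary axis and $L^\te(\ell)$ lies over the real
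axis. Restrict both maps to a thin strip $\Om$ around $\ell$, and pass to
$\M\times\R$. The first surface is a graph over a convex strip. The second
contains a helix, which meets a vertical line infinitely often.
\end{exa}

\begin{rem}
For an arbitrary complete $\M$ with $K_\M\le0$, the correct statement concerns
the universal cover $\widetilde\M$. Both $X$ and $X^\te$ lift to
$\widetilde\M\times\R$, and the lift of $X$ is again a vertical graph over a
convex domain. By Theorem~\ref{krust}, the lift of $X^\te$ is a vertical graph.
\end{rem}

\end{document}
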